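\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\subjclass[2010]{primary 20B27, 05C05, 08A35, 03C40}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\st}{\mathbb S_2}
\newcommand{\lt}{\mathbb L_2}
\newcommand{\mQ}{\mathbb Q}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Betw}{Betw}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Sep}{Sep}

\title[The binary tree without Ramsey theory]{The Reducts of the Universal Homogeneous Binary Tree without Ramsey Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

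\begin{document}

\begin{abstract}
A \emph{semilinear order} is an upward directed partial order in which the points above any given point form a chain. Let $(\st;\leq)$ be the countable existentially closed semilinear order. Bodirsky, Bradley-Williams, Pinsker, and Pongr\'acz determined the model-complete cores and the automorphism groups of its reducts, using structural Ramsey theory and a case analysis of canonical functions. We give a short elementary proof of their classification. A pigeonhole argument shows that a reduct with no endomorphism into a chain or an antichain is already a model-complete core. This leaves a problem about permutation groups, which we solve by asking how two translates of a subtree can overlap.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{semilinear order} we mean an upward directed partial order in which the points above any given point form a chain. Incomparability of $x$ and $y$ is written $x\parallel y$. The \emph{universal homogeneous binary tree} $(\st;\leq)$ is the countable existentially closed semilinear order. Among countable semilinear orders it is characterised by being
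\begin{itemize}
\item \emph{dense}: if $x<y$, then $x<z<y$ for some $z$;
\item \emph{unbounded}: no point is minimal or maximal;
\item \emph{binary branching}: if $x<y$, then some $u<y$ is incomparable with $x$; and in every three-element antichain, some two points have a common upper bound incomparable with the third;
\item \emph{nice}: if $x\parallel y$, then some $z>x$ is incomparable with $y$;
\item \emph{without joins}: incomparable points never have a least upper bound.
\end{itemize}
Orders of this kind were investigated by Droste~\cite{Dro85,Dro87} and by Droste, Holland, and Macpherson~\cite{DHM}.

A relational structure on $\st$ is a \emph{reduct} of $(\st;\leq)$ if its relations are first-order definable from $\leq$ without parameters. Structures that are reducts of each other are \emph{interdefinable}. An important reduct is $(\st;B)$, where $B$ is the \emph{betweenness relation} of the tree:
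\[
B(x,y,z)\ :\Leftrightarrow\ x,y,z\text{ are distinct, and exactly one of }x<y\text{ and }z<y\text{ holds.}
\]
Bodirsky, Bradley-Williams, Pinsker, and Pongr\'acz~\cite{BBPP} proved that every reduct is interdefinable with $(\st;\leq)$, $(\st;B)$, or $(\st;=)$. Their main result, motivated by constraint satisfaction problems for branching time, sorts the endomorphism monoids of the reducts into four cases and thereby determines the model-complete cores. The purpose of this article is to give a simpler proof of both results.

We recall the standard dictionary for countable $\omega$-categorical structures, a class that includes all reducts of $(\st;\leq)$. Two such structures on the same set are interdefinable if and only if their automorphism groups coincide~\cite{Hodges}. They are interdefinable by existential positive formulas if and only if their endomorphism monoids coincide~\cite{BP}. Such a structure $\Gamma$ is a \emph{model-complete core} if $\End(\Gamma)=\overline{\Aut(\Gamma)}$, where the bar denotes closure under pointwise convergence. Two structures are \emph{homomorphically equivalent} if each has a homomorphism to the other. Up to isomorphism, exactly one (finite or $\omega$-categorical) model-complete core is homomorphically equivalent to $\Gamma$; it is called \emph{the model-complete core of $\Gamma$}~\cite{Bod}.

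The proof in~\cite{BBPP} expands the tree by a linear order and uses a Ramsey theorem of Leeb to make endomorphisms canonical over up to three constants. It then goes through the possible behaviours of canonical functions. The result on automorphism groups takes a second case analysis, together with Cameron's theorem on highly set-transitive groups~\cite{Cam}. For groups alone there is another known approach, through the classification of primitive Jordan groups~\cite{AN96,AM}. It was applied to semilinear orders by Bradley-Williams~\cite{BW}, and to related tree-like structures in~\cite{BM,BJP}.

Our proof uses neither Ramsey theory nor a classification of permutation groups. It has two independent steps.
\begin{enumerate}
\item Every function $\st\to\st$ either has copies of all finite subsets of $\st$ in its range, or maps copies of all of them into one chain or antichain (Proposition~\ref{prop:range}). It follows that a reduct with no endomorphism into a chain or antichain is a model-complete core, so only the groups remain to be classified.
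\item If a group containing $\Aut(\st;\leq)$ violates $B$, then two translates of a subtree overlap and leave infinitely many points uncovered. This makes the group $n$-transitive for all $n$, by induction on $n$ (Proposition~\ref{prop:transitive}).
\end{enumerate}

Several ingredients are borrowed. The passage from ranges to cores adapts the minimal left ideal argument of Barto, Kompatscher, Ol\v{s}\'ak, Van Pham, and Pinsker~\cite{BKOPP}. Under a Ramsey hypothesis, Mottet and Pinsker~\cite{MP} used that argument to read off the core from the range of an endomorphism. The rank in Proposition~\ref{prop:range} is the Horton--Strahler number. Overlapping translates are a basic tool in the work of Adeleke and Neumann~\cite{AN96,AN98}, and Lemma~\ref{lem:overlap} is a version of a standard fact about primitive Jordan sets. The use of K\"onig's lemma, the restriction to a maximal chain or antichain, and the deduction of Corollary~\ref{cor:cores} are as in~\cite{BBPP}.

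\section{Statement of Main Results}

Following~\cite{BBPP}, put
\[
C(z,xy)\ :\Leftrightarrow\ x\parallel y\ \wedge\ \exists u\,(x<u\wedge y<u\wedge u\parallel z).
\]
All maximal antichains induce the same structure in $(\st;C)$ up to isomorphism (see Remark~\ref{rem:leaves}). It is the homogeneous binary branching $C$-relation, denoted by $(\lt;C)$. A function $\st\to\st$ is \emph{thin} if its range is a chain, and \emph{flat} if its range is an antichain. The three statements below are the main results of~\cite{BBPP}.

\begin{theorem}\label{thm:main}
Every reduct $\Gamma$ of $(\st;\leq)$ satisfies at least one of the following.
\begin{enumerate}
\item $\Gamma$ has a thin endomorphism and is homomorphically equivalent to a reduct of $(\mQ;<)$.
\item $\Gamma$ has a flat endomorphism and is homomorphically equivalent to a reduct of $(\lt;C)$.
\item $\End(\Gamma)=\overline{\Aut(\st;B)}$.
\item $\End(\Gamma)=\overline{\Aut(\st;\leq)}$.
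\end{enumerate}
Conditions \textup{(3)} and \textup{(4)} are equivalent to $\Gamma$ being existentially positively interdefinable with $(\st;B)$ and with $(\st;<,\parallel)$, respectively.
\end{theorem}

Let $\Betw$, $\Cyc$, and $\Sep$ be the betweenness relation, the circular order, and the separation relation derived from $(\mQ;<)$. On $\lt$, let $D(x,y,u,v)$ stand for $(C(u,xy)\wedge C(v,xy))\vee(C(x,uv)\wedge C(y,uv))$.

\begin{corollary}\label{cor:cores}
If the model-complete core of a reduct of $(\st;\leq)$ has more than one element, then up to isomorphism it is interdefinable with one of
\begin{gather*}
(\st;<,\parallel),\quad(\st;B),\quad(\lt;C),\quad(\lt;D),\\
(\mQ;<),\quad(\mQ;\Betw),\quad(\mQ;\Cyc),\quad(\mQ;\Sep),\quad(\mQ;\neq).
\end{gather*}
\end{corollary}

\begin{theorem}\label{thm:groups}
The only closed subgroups of $\Sym(\st)$ that contain $\Aut(\st;\leq)$ are $\Aut(\st;\leq)$, $\Aut(\st;B)$, and $\Sym(\st)$. Thus every reduct of $(\st;\leq)$ is interdefinable with $(\st;\leq)$, $(\st;B)$, or $(\st;=)$.
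\end{theorem}

We prove both theorems from the five properties of $(\st;\leq)$ and the dictionary above. The corollary also uses, as it does in~\cite{BBPP}, the known lists of model-complete cores for reducts of $(\mQ;<)$ and of $(\lt;C)$.

\section{Preliminaries}

From now on $S:=\st$ and $G:=\Aut(S;\leq)$. The material in this section is known; we include proofs to keep the article self-contained.

\subsection{Cones}
A \emph{cone} is a set of the form $S_{<c}:=\{x\in S: x<c\}$. Cones are infinite and have infinite complement, and every finite set lies in a cone.

\begin{lemma}\label{lem:cones}
\leavevmode
\begin{enumerate}
\item[(a)] Two cones that meet are nested. A point outside a cone $U$ is either above all points of $U$ or incomparable with all of them.
\item[(b)] If $Z$ is finite and $z\nleq y$ for all $z\in Z$, then there is $c>y$ with $z\nleq c$ for all $z\in Z$. In particular, some cone contains $y$ and misses $Z$.
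\item[(c)] Every cone is a semilinear order with the five properties from the introduction.
\item[(d)] If $A$ is finite and $|A|\geq2$, then some cone contains exactly two points of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from semilinearity. For (b), density (if $z>y$) or niceness (if $z\parallel y$) gives a suitable $c$ for each single $z$; take the least of these.

For (c), a cone is upward directed because there are no joins, and it has no maximal point by density. Every other point that the five properties require either lies below a point of the cone, or lies above one point of the cone and is incomparable with another. It therefore belongs to the cone, in the second case by (a).

For (d), suppose first that $A=\{x,y,z\}$ has three points. If $A$ is an antichain, use binary branching. Otherwise say $x<y$. If $z<y$, then $S_{<y}$ meets $A$ in $\{x,z\}$; if not, (b) gives a cone meeting $A$ in $\{x,y\}$. In general, choose a cone $U$ with $|U\cap A|\geq 2$ as small as possible. If $U\cap A$ contained three points, a cone containing exactly two of them would lie inside $U$ by (a), contrary to minimality.
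\end{proof}

\subsection{Homogeneity of $(\st;\leq,C)$}
For distinct $x,y,z$, write $xy|z$ if some cone contains $x$ and $y$ but not $z$. By Lemma~\ref{lem:cones}(a) and (d), exactly one of $xy|z$, $xz|y$, $yz|x$ holds. On antichains, $xy|z$ means $C(z,xy)$. On all other triples $C$ fails, and the proof of (d) determines $|$ from $\leq$. So a map between subsets is an isomorphism for $\leq$ and $C$ exactly when it is one for $\leq$ and $|$.

\begin{proposition}[\cite{Dro85,Dro87,DHM}]\label{prop:hom}
Every countable semilinear order with the five properties is isomorphic to $(S;\leq)$. Moreover, $(S;\leq,C)$ is homogeneous: isomorphisms between its finite substructures extend to elements of $G$.
\end{proposition}

\begin{proof}
Everything so far holds in any semilinear order with the five properties. Let $a\mapsto a'$ be an isomorphism for $\leq$ and $|$ between non-empty finite subsets $A,A'$ of two such orders. By back-and-forth, it suffices to extend it to a given $x\notin A$.

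Choose a cone $U\ni x$ such that $P:=U\cap A$ is non-empty and as small as possible, and fix $p\in P$. For $z\in A\setminus P$ and $q\in P\setminus\{p\}$ we have $z'\nleq p'$ and $p'q'|z'$. The cones containing $p'$ form a chain, so they are closed under finite unions and intersections. Hence there is a cone $U'$ that meets $A'$ exactly in the image $P'$ of $P$.

If $P=\{p\}$, choose $x'\in U'$ related to $p'$ as $x$ is to $p$. Otherwise minimality forces $qr|x$ for all distinct $q,r\in P$. Then some cone contains $P$ but not $x$, so $x$ is above all of $P$ or incomparable with all of $P$. Take a strict upper bound $c\in U'$ of $P'$, and accordingly choose $x'\in U'$ above $c$ or incomparable with $c$. In either case the extended map is an isomorphism on $P\cup\{x\}$. It is then one on $A\cup\{x\}$: for $z,w\notin U$, all distinct $u,v\in U$ satisfy $uv|z$, and by Lemma~\ref{lem:cones}(a) the relations among $u,z,w$ do not depend on $u\in U$; the same holds for $U'$.
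\end{proof}

Consequently $G$ has finitely many orbits on $n$-tuples for each $n$, and every relation definable in $(S;\leq)$ has a quantifier-free definition from $\leq$ and $C$. The group $G$ is transitive, and its orbits on ordered pairs of distinct points are $<$, $>$, and $\parallel$. Every cone is isomorphic to $(S;\leq)$, and by Lemma~\ref{lem:cones}(a) each of its automorphisms extends by the identity to an element of $G$. This gives the following.

\begin{corollary}\label{cor:jordan}
Let $U$ be a cone. The elements of $G$ that fix every point outside $U$ act transitively on $U$, and on each of the relations $<$, $>$, $\parallel$ restricted to $U$.
\end{corollary}

\begin{remark}\label{rem:leaves}
Let $A$ be a finite subset of a maximal antichain $L$, and let $x$ be incomparable with all of $A$. Then $x$ is comparable with some $x'\in L\setminus A$. By Lemma~\ref{lem:cones}(b), some cone contains $x,x'$ and misses $A$, so an element of $G$ fixes $A$ pointwise and sends $x$ to $x'$. Back-and-forth now shows that $(L;C)$ is homogeneous, embeds every finite antichain, and does not depend on $L$ up to isomorphism.
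\end{remark}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
Let $\Gamma$ be a reduct of $(S;\leq)$, and let $\mathcal K$ be a $G$-invariant family of finite subsets of $S$ that is closed under subsets. Suppose that each finite set is mapped onto a member of $\mathcal K$ by some endomorphism of $\Gamma$. Then there is $e\in\End(\Gamma)$ such that all finite subsets of $e[S]$ belong to $\mathcal K$.
\end{lemma}

\begin{proof}
Enumerate $S$ as $s_1,s_2,\dots$, and consider the tuples $(f(s_1),\dots,f(s_n))$, for $f\in\End(\Gamma)$, whose entries form a member of $\mathcal K$. Under truncation, their $G$-orbits form a tree with finite non-empty levels. K\"onig's lemma gives an infinite branch $O_1,O_2,\dots$. As each tuple in $O_n$ extends to one in $O_{n+1}$, there is a function $e$ with $(e(s_1),\dots,e(s_n))\in O_n$ for all $n$. It agrees with an endomorphism on each finite set, so it is an endomorphism.
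\end{proof}

\section{The Proof}

Section~\ref{sect:ranges} reduces endomorphism monoids to groups. Sections~\ref{sect:overlap} and~\ref{sect:groups} classify the groups, and Section~\ref{sect:end} combines the two steps.

\subsection{Ranges and model-complete cores}\label{sect:ranges}

\begin{definition}
A set $X\subseteq S$ is \emph{universal} if every finite subset of $S$ is mapped into $X$ by some element of $G$. It \emph{fills} a cone $U$ if it meets every cone contained in $U$, and it is \emph{small} if it fills no cone.
\end{definition}

A finite union of small sets is small, since any cone can be shrunk to avoid them one after another. Let $T_n$ be the complete binary tree of height $n$, viewed as a poset: $T_0$ is a point, and $T_{n+1}$ consists of a root above two mutually incomparable copies of $T_n$.

\begin{lemma}\label{lem:universal}
A subset of $S$ is universal if it contains a copy of every $T_n$. In particular, every set that is not small is universal.
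\end{lemma}

\begin{proof}
A non-empty finite subset of $S$ either has a greatest point or splits into two mutually incomparable non-empty parts. By induction, it embeds as a poset into some $T_n$.

Let $X$ contain a copy of every $T_n$, and let $A$ be finite. Add to $A$ a witness $u$ for each instance of $C$ in $A$, and embed the resulting poset into $X$. On $A$ this embedding preserves $C$. It also preserves $\neg C$, because $C$ holds only on three-element antichains and singles out exactly one point of each. By homogeneity, it agrees on $A$ with an element of $G$.

Now let $X$ fill a cone $U$. Then $X$ contains a copy of $T_n$ in every cone $W\subseteq U$, by induction on $n$: pick $x\in X\cap W$, incomparable $y,z<x$, and copies of $T_{n-1}$ in $X\cap S_{<y}$ and $X\cap S_{<z}$.
\end{proof}

\begin{proposition}\label{prop:range}
Let $f\colon S\to S$ be any function. Then $f[S]$ is universal, or $f$ maps some universal set onto a chain or an antichain.
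\end{proposition}

\begin{proof}
Suppose that $f[S]$ is not universal, so that it contains no copy of $T_n$ for some $n$. The \emph{rank} of $p\in f[S]$ is the largest $k$ such that $p$ is the root of a copy of $T_k$ in $f[S]$. Let $R_k$, for $k<n$, be the set of points of rank $k$. A point of $f[S]$ above two incomparable points of $R_k$ has rank greater than $k$, and no point lies below two incomparable points. Hence comparability is an equivalence relation on $R_k$, and its classes are mutually incomparable chains.

If the preimage of some class is not small, then it is universal and we are done. So assume that all these preimages are small. The finitely many sets $f^{-1}[R_k]$ cover $S$, so one of them fills a cone $U$. For each cone $W\subseteq U$, the set $W\cap f^{-1}[R_k]$ is not small, and thus $f[W]$ meets infinitely many classes of $R_k$. We can therefore pick a point from each of the countably many cones $W\subseteq U$ in turn, so that the images lie in pairwise different classes of $R_k$. The set of chosen points fills $U$, hence is universal, and its image is an antichain.
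\end{proof}

\begin{proposition}\label{prop:core}
If a reduct $\Gamma$ of $(S;\leq)$ has no thin and no flat endomorphism, then $\End(\Gamma)=\overline{\Aut(\Gamma)}$.
\end{proposition}

\begin{proof}
Put $M:=\End(\Gamma)$. No element of $M$ maps a universal set onto a chain or an antichain; otherwise Lemma~\ref{lem:compact}, applied to the finite chains or to the finite antichains, would give a thin or flat endomorphism. By Proposition~\ref{prop:range}, every element of $M$ has universal range.

Call a finite set $A$ \emph{reversible} if for every $f\in M$ there is $g\in M$ such that $g\circ f$ fixes $A$ pointwise. The reversible sets form a $G$-invariant family closed under subsets. Let $a$ be a finite tuple. The sets $Mb:=\{f(b):f\in M\}$, for $b\in Ma$, are unions of $G$-orbits, so there are only finitely many. Choose $b\in Ma$ with $Mb$ minimal under inclusion. Then $b\in Mb=Mf(b)$ for all $f\in M$, which says that the entries of $b$ form a reversible set.

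Lemma~\ref{lem:compact} thus gives $e\in M$ such that all finite subsets of $e[S]$ are reversible. Since $e[S]$ is universal, every finite set is reversible. So the restrictions of elements of $M$ to finite sets form a family of partial isomorphisms of $\Gamma$ that is closed under inverses. Each of them extends within the family to any further point. By back-and-forth, each extends to an automorphism of $\Gamma$. Hence $M\subseteq\overline{\Aut(\Gamma)}$, and the converse holds because $M$ is closed.
\end{proof}

\subsection{Overlapping cones}\label{sect:overlap}

In this section and the next, $H$ is a group with $G\leq H\leq\Sym(S)$. For $X\subseteq S$, let $H(X)$ be the group of those elements of $H$ that fix every point outside $X$.

\begin{definition}
An \emph{$H$-cone} is the image of a cone under an element of $H$. Two sets \emph{overlap} if they meet and neither contains the other.
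\end{definition}

By Corollary~\ref{cor:jordan} and conjugation, $H(U)$ is transitive on $U$ for every $H$-cone $U$. Below, a \emph{pair} is an ordered pair of distinct points.

\begin{lemma}\label{lem:overlap}
Let $U$ and $V$ be overlapping $H$-cones. Then a single orbit of $H(U\cup V)$ contains all pairs from $U$ and all pairs from $V$.
\end{lemma}

\begin{proof}
Fix $u\in U\setminus V$ and $w\in V\setminus U$, and let $O$ be the orbit of $(u,w)$. It contains every pair $(x,y)$ with $x\in U\setminus V$ and $y\in U\cap V$: first move $y$ to $w$ using $H(V)$, then move $x$ to $u$ using $H(U)$.

After conjugating, we may assume that $U$ is a cone. Any two points of $U$ have a common upper bound in $U$, and some point of $U$ is incomparable with both. So the comparability graph and the incomparability graph of $U$ are connected, and each has an edge from $U\setminus V$ to $U\cap V$. Thus $O$ contains a comparable pair and an incomparable pair from $U$. By Corollary~\ref{cor:jordan} it also contains the reverse of the latter, so it is closed under reversal. By the same corollary it contains all pairs from $U$. Symmetrically, the orbit of $(w,u)$, which is again $O$, contains all pairs from $V$.
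\end{proof}

\begin{proposition}\label{prop:transitive}
Suppose that there are overlapping $H$-cones $U,V$ with $S\setminus(U\cup V)$ infinite. Then $H$ is $n$-transitive for all $n\geq1$.
\end{proposition}

\begin{proof}
All tuples in this proof have distinct entries. The group $H$ is transitive; assume that it is $n$-transitive. Fix a tuple $a=(a_1,\dots,a_{n-1})$ outside $U\cup V$. By Lemma~\ref{lem:overlap}, the tuples $(x,y,a)$ with $x,y\in U$ lie in a single orbit $\Omega$ of $H$.

\smallskip
\emph{Claim. An $(n+1)$-tuple $(x,y,b)$ lies in $\Omega$ whenever some $H$-cone $W$ contains $x$ and $y$ but no entry of $b$.}
\smallskip

By $n$-transitivity we may assume that $b=a$ and $x\in U$, so $W$ meets $U$. We can also arrange that $U\nsubseteq W$. Indeed, suppose that $U\subseteq W=h[W_0]$, where $h\in H$ and $W_0$ is a cone. Take two points of $h^{-1}[U]$. By Lemma~\ref{lem:cones}(b) some cone $W_1$ contains exactly one of them, and $W_1\subseteq W_0$ by Lemma~\ref{lem:cones}(a). Use Corollary~\ref{cor:jordan} to move $x,y$ into $h[W_1]$ by an element of $H(W)$, and replace $W$ by $h[W_1]$.

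Now $W$ is contained in $U$ or overlaps $U$. In the first case $x,y\in U$. In the second, Lemma~\ref{lem:overlap} gives an element of $H(U\cup W)$ moving $x,y$ into $U$, and this element fixes $a$. The claim follows.

By the claim and Lemma~\ref{lem:cones}(d), every $(n+1)$-tuple has a rearrangement in $\Omega$. It remains to show that $\Omega$ is invariant under permutations of the coordinates. Such a permutation maps orbits to orbits, so it preserves $\Omega$ once it sends one tuple of $\Omega$ into $\Omega$. By the claim, this holds for all permutations that preserve $\{1,2\}$. If $n\geq2$, it also holds for the transposition $(2\;3)$: for $u\in U\setminus V$, $v\in U\cap V$, and $w\in V\setminus U$, the claim applies to both
\[
(v,u,w,a_1,\dots,a_{n-2})\quad\text{and}\quad(v,w,u,a_1,\dots,a_{n-2}).
\]
These permutations generate the symmetric group, so $H$ is $(n+1)$-transitive.
\end{proof}

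\subsection{Betweenness and the proof of Theorem~\ref{thm:groups}}\label{sect:groups}

\begin{lemma}\label{lem:violate}
If $H$ does not preserve $B$, then there are two overlapping $H$-cones whose union has infinite complement.
\end{lemma}

\begin{proof}
Take $h\in H$ and $x,y,z$ such that $B(x,y,z)$ holds and $B(h(x),h(y),h(z))$ fails; say $x<y$ and $z\nleq y$. Either both or neither of $h(x),h(z)$ lie below $h(y)$. So some cone separates $h(y)$ from $\{h(x),h(z)\}$: take $S_{<h(y)}$ in the first case, and use Lemma~\ref{lem:cones}(b) in the second. Its preimage under $h$ is an $H$-cone $V$ that separates $y$ from $\{x,z\}$. Pick $w\neq y$ in whichever of $V$ and $S\setminus V$ contains $y$.

If $w<y$, choose $c$ with $x,w<c<y$, by Lemma~\ref{lem:cones}(c). Otherwise choose $c>y$ with $w,z\nleq c$, by Lemma~\ref{lem:cones}(b). In both cases $c\notin\{x,y,z,w\}$, and $U:=S_{<c}$ contains exactly one of $x,z$ and exactly one of $y,w$. So each of the four sets
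\[
U\cap V,\qquad U\setminus V,\qquad V\setminus U,\qquad F:=S\setminus(U\cup V)
\]
contains one of $x,y,z,w$. In particular $U$ and $V$ overlap, and $F$ contains a point $p\nleq c$. If $F$ is infinite, we are done.

Suppose that $F$ is finite. Then $U\setminus V$ is infinite, because $S\setminus V$ is. Infinitely many points are related to $c$ as $p$ is, so there is $g\in G$ with $g(c)=c$ and $g(p)\notin F$. Since automorphisms of $U$ extend by the identity, we may assume that $g$ fixes $U$ pointwise. The $H$-cones $V$ and $g[V]$ both contain $U\cap V$, and their complements are
\[
(U\setminus V)\cup F\qquad\text{and}\qquad(U\setminus V)\cup g[F].
\]
Here $F$ and $g[F]$ are different subsets of $S\setminus U$ of the same finite size. Hence $V$ and $g[V]$ overlap, and their union misses the infinite set $U\setminus V$.
\end{proof}

\begin{lemma}\label{lem:preserve}
If $H$ preserves $B$ and $H\neq G$, then $H$ is dense in $\Aut(S;B)$.
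\end{lemma}

\begin{proof}
By semilinearity and binary branching, $x\leq y$ holds if and only if every point comparable with $x$ is comparable with $y$. As $H\neq G$, it follows that $H$ does not preserve comparability. So the $H$-orbit containing the incomparable pairs also contains a comparable pair. This orbit is closed under reversal, and therefore $H$ is $2$-transitive.

Let $f\in\Aut(S;B)$ and let $A$ be finite. Choose $p<q$ with $A\subseteq S_{<p}$, and $h\in H$ such that $h\circ f$ fixes $p$ and $q$. We have $S_{<p}=\{x:B(x,p,q)\}$, and on this set $x<y$ is equivalent to $B(x,y,q)$. Hence $h\circ f$ restricts to an automorphism of $(S_{<p};\leq)$, which extends to some $g\in G$. Then $f$ agrees on $A$ with $h^{-1}\circ g\in H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $H$ be closed. If $H$ preserves $B$, then it equals $G$ or $\Aut(S;B)$ by Lemma~\ref{lem:preserve}. Otherwise it is $n$-transitive for all $n$ by Lemma~\ref{lem:violate} and Proposition~\ref{prop:transitive}, so it equals $\Sym(S)$. For the statement about a reduct $\Gamma$, take $H=\Aut(\Gamma)$.
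\end{proof}

\subsection{Endomorphisms and the proof of Theorem~\ref{thm:main}}\label{sect:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Gamma$ has no thin and no flat endomorphism. Then $\End(\Gamma)=\overline{\Aut(\Gamma)}$ by Proposition~\ref{prop:core}. Since $\overline{\Sym(S)}$ contains all injections, including thin ones, $\Aut(\Gamma)\neq\Sym(S)$. So (3) or (4) holds by Theorem~\ref{thm:groups}.

Otherwise the range of some endomorphism lies in a maximal chain or maximal antichain $L$. Then $\Gamma$ is homomorphically equivalent to its substructure on $L$. This substructure is a reduct of $(L;\leq,C)$, because the relations of $\Gamma$ have quantifier-free definitions from $\leq$ and $C$. A maximal chain is upward closed and has no least point, so it is isomorphic to $(\mQ;\leq)$, and $C$ is empty on it. This gives (1). On a maximal antichain $\leq$ is equality, which gives (2).

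For the final assertion we need $\End(S;B)=\overline{\Aut(S;B)}$ and $\End(S;<,\parallel)=\overline G$. By Proposition~\ref{prop:core}, it suffices to see that neither structure has a thin or flat endomorphism. This is clear for $(S;<,\parallel)$. A flat function cannot preserve $B$, which is empty on antichains. Suppose that a thin function $f$ preserves $B$. Take an antichain $\{y_1,y_2,y_3\}$ and points $x_i<y_i$, so that $B(x_i,y_i,y_j)$ for $i\neq j$. The points $f(y_i)$ are then distinct, say $f(y_1)<f(y_2)<f(y_3)$. Now $B(f(x_2),f(y_2),f(y_3))$ forces $f(x_2)<f(y_2)$, whereas $B(f(x_2),f(y_2),f(y_1))$ forbids it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cores}]
In cases (3) and (4) of Theorem~\ref{thm:main}, the reduct is its own model-complete core and is interdefinable with $(S;B)$ or $(S;<,\parallel)$. In cases (1) and (2), it has the same model-complete core as a reduct of $(\mQ;<)$ or of $(\lt;C)$. These cores are known up to isomorphism.
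\begin{itemize}
\item For a reduct of $(\mQ;<)$, the model-complete core has one element or is interdefinable with $(\mQ;<)$, $(\mQ;\Betw)$, $(\mQ;\Cyc)$, $(\mQ;\Sep)$, or $(\mQ;\neq)$; see~\cite{Cam,BK}.
\item For a reduct of $(\lt;C)$, the model-complete core has one element or is interdefinable with $(\lt;C)$, $(\lt;D)$, or $(\lt;\neq)$; see~\cite{BJP,BJP17}.
\end{itemize}
As $(\lt;\neq)$ is isomorphic to $(\mQ;\neq)$, this gives the stated list.
\end{proof}

\end{document}
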